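\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\NN}{\mathrm N}
\newcommand{\ga}{\mathfrak a}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{\mathfrak n}
\newcommand{\pp}{\mathfrak p}
\newcommand{\CC}{\mathscr C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\d}{\,\mathrm d}

\title{On the Weyl law for the universal families of $\GL(1)$ and $\GL(2)$}
\author{Claude}
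\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brumley, Lesesvre and Mili\'cevi\'c state a Weyl law with power saving for the
universal families of $\GL_1$ over a number field and of $\GL_2$ over $\Q$. We
show that both halves of their theorem are false as stated, and we give a short
proof of a corrected version. A power saving holds after Gaussian averaging,
while the sharp count has, in general, a weaker error term. The sharp power
saving is left undecided for fields with infinitely many units and for $\GL_2$
conductors such as $1+\nu^2$.
\end{abstract}

\maketitle

\section{Introduction}

The first question about a family of automorphic forms is its size. For Maass
forms on a fixed congruence surface, the answer is Selberg's Weyl law. In the
universal family, the level varies together with the archimedean parameters, and
the forms are ordered by analytic conductor. Brumley and Mili\'cevi\'c \cite{BM}
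counted this family for $\GL_1$ and $\GL_2$ over any number field, with the
Iwaniec--Sarnak conductor, saving one logarithm in the error term. Lesesvre
\cite{Les} treated quaternion algebras, and Petrow \cite{Pet} treated tori.
Brumley, Lesesvre and Mili\'cevi\'c \cite[Theorem 1.1]{BLM} then stated a power
saving for $\GL_1$, and for $\GL_2$ over $\Q$, using conductors that depend
holomorphically on the spectral parameter.

This note began as an attempt to simplify the proof of that theorem. \emph{We do
not prove it at full strength, since it has counterexamples in both ranks.} We
give these counterexamples, and then prove what we can in its place. The positive
results come from one estimate and one Tauberian argument, common to the two
groups.

\subsection{Main results}

Either $n=1$ and $F$ is a number field of unit rank $r$, or $n=2$ and $F=\Q$.
Consider the unitary cuspidal automorphic representations $\pi$ of $\GL_n$ over
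$F$ whose central character is trivial on the diagonal copy of $\R_+$. Let
$q(\pi)$ be the norm of the arithmetic conductor, put
$c(\pi)=q(\pi)c(\pi_\infty)$, and let $N(X)$ count the $\pi$ with $c(\pi)\le X$.
For $n=1$, the factor $c(\pi_\infty)$ is the axiomatic conductor \eqref{eq:cax}.
For $n=2$ it is chosen as in Definition \ref{def:c}, which introduces three
nested classes of conductors:
\[
\text{regular}\ \subset\ \text{admissible}\ \subset\ \text{continuous}.
\]
The admissible class is that of \cite{BLM}. The example $1+\nu^2$ given there is
regular.

Let $\omega$ be the archimedean Plancherel measure multiplied by the volume of
the automorphic quotient. It is made explicit in \S\ref{sec:arch} and
\S\ref{sec:cond}. With $\zeta_F^*(1)$ the residue of $\zeta_F$ at $1$, put
\[
I(s)=\int c(\pi_\infty)^{-s}\d\omega,\qquad
\rho=\frac{\zeta_F^*(1)}{\zeta_F(n+1)^{n+1}},\qquad
\CC=\frac{\rho\, I(n+1)}{n+1},
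\]
and $\Delta(X)=N(X)-\CC X^{n+1}$. The assertion of \cite[Theorem 1.1]{BLM} is
\begin{equation}\label{eq:claim}
\Delta(X)\ll_\eps X^{2-\frac{2}{r+2}+\eps}\quad(n=1),\qquad
\Delta(X)\ll_\eps X^{\frac73+\eps}\quad(n=2,\ c\text{ admissible}).
\end{equation}
Our first theorem contradicts both estimates, whatever the leading constant.

\begin{theorem}\label{thm:false}
\leavevmode
\begin{enumerate}
\item Let $n=1$ and let $F$ be imaginary quadratic, so that $r=0$. There are no
$C\in\R$ and $\theta<5/4$ such that $N(X)=CX^2+O(X^\theta)$.
\item Let $n=2$ and let $\Psi(X)\to\infty$. There is an admissible conductor for
which $N(X)\sim\CC X^3$, but $\Delta(X)$ is not $O(X^3/\Psi(X))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:main}
The following hold for large $X$, with constants depending on $F$, $c$ and
$\eps>0$.
\begin{enumerate}
\item If $n=1$, then
\[
\Delta(X)\ll
\begin{cases}
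X^{1+\eps}&\text{for }F=\Q,\\
X^{4/3}&\text{for $F$ imaginary quadratic},\\
X^2\exp\Big(-\frac{\sqrt{\log X\log\log X}}{3\sqrt{r+3}}\Big)&\text{for every }F.
\end{cases}
\]
\item If $n=2$, then $\Delta(X)=o(X^3)$ for every continuous conductor, and
$\Delta(X)\ll X^3/\log X$ for every regular one.
\item If $n=1$, or if $n=2$ and $c$ is regular, there is $B>0$ such that,
uniformly for $0<\eta\le1$,
\begin{equation}\label{eq:average}
\int_\R\Delta(Xe^{\eta y})\,e^{-y^2}\d y\ll e^{B/\eta^2}X^{n+\eps}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus \eqref{eq:claim} is true for $\GL_1$ over $\Q$. In the setting of part (3)
it is true on average, even with the exponent $n+\eps$, as soon as
$\eta\sqrt{\log X}\to\infty$. For the whole admissible class, $o(X^3)$ is best
possible. We neither prove nor disprove \eqref{eq:claim} when $n=1$ and $r\ge1$,
or when $n=2$ and $c$ is regular. In the latter case our sharp error term has the
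same size as that of \cite{BM}. The power saving stated in \cite{Pet} for
$\GL_1$ concerns another conductor and another quantity, namely a Haar measure
that includes the twists by $|\cdot|^{it}$. We do not use it.

\subsection{Comments on the proof}

Write $s=\sigma+it$, define $a(q)$ by
$\sum_q a(q)q^{-s}=\zeta_F(s-n)/\zeta_F(s)^{n+1}$, and put
\[
Z(q,s)=\sum_{q(\pi)=q}c(\pi_\infty)^{-s},\qquad
R(s,\alpha)=\sum_{q\ge1}\frac{|Z(q,s)-a(q)I(s)|}{q^\alpha}.
\]
The automorphic input is the following estimate.

\begin{prop}\label{prop:key}
Let $n=1$, or let $n=2$ and let $c$ be regular. Then $I(s)$ and $Z(q,s)$ converge
absolutely for $\sigma>n$, and there is $A\ge1$ such that
\[
R(s,n+\eps)\ll_\eps e^{A|t|}\qquad(n+\eps\le\sigma\le n+2).
\]
\end{prop}

This continues the conductor zeta function $Z(s)=\sum_\pi c(\pi)^{-s}$ to
$\sigma>n$, with exponential growth in $t$. The proof of \eqref{eq:claim} in
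\cite{BLM} needs polynomial growth. To obtain it, the Fourier transform $g_s$ of
$c(\nu)^{-s}$ is bounded by a decaying exponential, and the implied constant is
treated as independent of $t$; see \cite[Lemma 2.2, \S2.4 and \S6.4]{BLM}. No such
bound exists when there is a continuous parameter $\nu$. Indeed,
$\int|g_s|^2$ is positive and independent of $t$, by Plancherel's formula. On the
other hand $\log c$ is real-analytic and nonconstant, so $g_s(x)\to0$ for each
$x$ as $t\to\infty$, by the Riemann--Lebesgue lemma. Dominated convergence then
rules out a square-integrable majorant independent of $t$. So the argument of
\cite{BLM} does not settle the cases that we leave open.

The counterexamples have two other causes. The first is that the convexity
exponent of $\zeta_F(s-1)$ near $\sigma=1$ is $[F:\Q]/2$, and not the $r/2$ used
in \cite[\S2.4]{BLM}. The second is that admissibility controls the size of $c$
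only on the real axis.

The conductor zeta function is taken from \cite{BLM} and \cite{Pet}. From
\cite{BLM} we also take the main idea of Proposition \ref{prop:key}: a nontrivial
unit, or a hyperbolic class, contributes only to the levels dividing a fixed
nonzero integer. Zelinsky \cite{Zel} uses the divisors of $u-1$, for units $u$,
in a similar way to count ray class characters. Our computation of the scattering
determinant follows Huxley \cite{Hux}, and uses Young's functional equation
\cite{You} to include weight one. The band-limited majorants in the Tauberian
argument go back to Beurling and Selberg; see \cite{GV}. We apply them once,
after summing over levels. This removes the spectral localizers and the separate
estimates for non-tempered forms that are needed in the more general setting of
\cite{BM}.

\subsection{Structure of the paper}

Section \ref{sec:GL1} treats Hecke characters. Sections
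\ref{sec:prelim}--\ref{sec:maass} prove Proposition \ref{prop:key} for $\GL_2$,
and Section \ref{sec:general} deals with conductors that are not regular.
Appendix \ref{app:STF} states the trace formula. Appendix \ref{app:taub} deduces
from Proposition \ref{prop:key} both \eqref{eq:average} and the bound
$\Delta(X)\ll X^{n+1}/\log X$.

\section{The $\GL_1$ case}\label{sec:GL1}

\subsection{Archimedean characters and their conductor}\label{sec:arch}

For $v\mid\infty$ let $d_v=[F_v:\R]$. Give the space
$\ga=\{(\nu_v)\in\R^{r+1}:\sum d_v\nu_v=0\}$ the inner product
$\langle x,y\rangle=\sum d_vx_vy_v$. The unitary characters of
$H=F_\infty^\times/\R_+$ are
\[
\chi_{m,\nu}(x)=\prod_{v\mid\infty}(x_v/|x_v|)^{m_v}|x_v|^{id_v\nu_v}
\qquad(\nu\in\ga),
\]
with $m_v\in\{0,1\}$ at real places and $m_v\in\Z$ at complex places. By
Dirichlet's theorem, $U=\mathcal O_F^\times$ is a lattice in $H$, and
$\ell(u)=(\log|u_v|)_v$ maps $U$ with finite kernel onto a lattice in $\ga$. The
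measure $\omega$ is the Haar measure on $\widehat H$ for which the annihilator
$U^\perp$ has covolume equal to the class number $h_F$.

Let $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, $\Gamma_\C(s)=(2\pi)^{-s}\Gamma(s)$ and
$\psi_v=\Gamma_{F_v}'/\Gamma_{F_v}$. The axiomatic conductor of \cite{Boo} and
\cite[Definition 2.1]{BLM} is given by
\begin{equation}\label{eq:cax}
\log c(\chi_{m,\nu})=\sum_{v\mid\infty}\sum_\pm
\psi_v\Big(\frac12+\frac{|m_v|}{d_v}\pm i\nu_v\Big).
\end{equation}
By Stirling's formula, $c(\chi_{m,\nu})\asymp\prod_v(1+|m_v|+|\nu_v|)^{d_v}$. Use
all but one of the $\nu_v$ as coordinates on $\ga$, and drop the remaining one
from this product. We see that $I(s)$ converges absolutely for $\sigma>1$. For
$u\in U$, put
\[
g_s(u)=\int_{\widehat H}c(\chi)^{-s}\chi(u)\d\omega(\chi),
\qquad\text{so that}\quad g_s(1)=I(s).
\]

\begin{lemma}\label{lem:g}
There is $A\ge1$ such that, for $0\le\beta\le\frac14$ and $1+\eps\le\sigma\le3$,
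\[
g_s(u)\ll_\eps\exp\big(\beta A|t|-\beta\|\ell(u)\|\big).
\]
\end{lemma}

\begin{proof}
The derivative $\psi_v'(z)$ is bounded for $\Re z\ge\frac14$. Hence
\eqref{eq:cax} is holomorphic at $\nu+iy$ for $y\in\ga$ with $\|y\|\le\frac14$,
and it differs there from its value at $\nu$ by $O(\|y\|)$, uniformly in $m$ and
$\nu$. Thus $|c(\chi_{m,\nu+iy})^{-s}|\ll c(\chi_{m,\nu})^{-\sigma}e^{A\|y\||t|}$.
Also $|\chi_{m,\nu+iy}(u)|=e^{-\langle y,\ell(u)\rangle}$. If $\ell(u)\neq0$, move
the contour to $y=\beta\ell(u)/\|\ell(u)\|$. Otherwise use
$|g_s(u)|\le I(\sigma)$.
\end{proof}

\subsection{Conductor zeta function}

A Hecke character of conductor dividing $\dd$ restricts to a character
$(\chi_\infty,\lambda)$ of $H\times(\mathcal O_F/\dd)^\times$ that is trivial on
$U$, and each such pair arises $h_F$ times. For fixed $\lambda$, the characters
$\chi_\infty$ form a coset of $U^\perp$. By Poisson summation, the sum of
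$c^{-s}$ over this coset is $h_F^{-1}\sum_{u\in U}\lambda(u)g_s(u)$. The formula
applies because the last series converges absolutely by Lemma \ref{lem:g}, and
because the periodization of $c^{-s}$ converges uniformly, as
$c(\chi\chi')\asymp c(\chi)$ for $\chi'$ in a compact set. Summing over the
$\varphi(\dd)$ characters $\lambda$ gives
\begin{equation}\label{eq:poisson}
\sum_{\operatorname{cond}(\chi)\mid\dd}c(\chi_\infty)^{-s}
=\varphi(\dd)\sum_{u\equiv1\ (\dd)}g_s(u).
\end{equation}
Now apply M\"obius inversion in $\dd$. The term $u=1$ contributes $a(q)I(s)$ to
$Z(q,s)$. Therefore, for $\alpha>1$,
\begin{equation}\label{eq:R1}
R(s,\alpha)\le\zeta_F(\alpha)\sum_{u\ne1}|g_s(u)|
\sum_{\dd\mid u-1}\NN\dd^{1-\alpha}.
\end{equation}
We have $\log|\NN(u-1)|\ll1+\|\ell(u)\|$. By the divisor bound, the inner sum is
$O(e^{\|\ell(u)\|/8})$. Lemma \ref{lem:g} with $\beta=\frac14$ now proves
Proposition \ref{prop:key} for $n=1$.

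\subsection{The sharp count over a general field}

We apply Rankin's trick to \eqref{eq:R1}. Let $T$ be large and put
$\xi=\log\log T/(4\log T)$, so that $T^{2\xi}=\sqrt{\log T}$. The element $u-1$
has $O(1+\|\ell(u)\|)$ prime factors. Splitting them at $\NN\pp=T^2$ and using
Mertens' estimate, we find
\[
\log\sum_{\dd\mid u-1}\NN\dd^{\xi-1}\ll\sum_{\pp\mid u-1}\NN\pp^{\xi-1}
\ll\sqrt{\log T}\,\Big(\log\log T+\frac{1+\|\ell(u)\|}{T^2}\Big).
\]
For large $T$, the left side is therefore at most $\log T+\|\ell(u)\|/(2T)$. For
$|t|\le T$, Lemma \ref{lem:g} with $\beta=1/T$ gives
\[
R(\tfrac32+it,2-\xi)\ll T\sum_{u\in U}e^{-\|\ell(u)\|/(2T)}\ll T^{r+1}.
\]
By \eqref{eq:sharp}, we obtain
$\Delta(X)/X^2\ll T^{-1}+T^2X^{-\vartheta}+T^{r+2}X^{-\xi}$ for a fixed
$\vartheta>0$. Choose $\log T=\sqrt{\log X\log\log X}/(3\sqrt{r+3})$. Then
$\xi\log X\sim\frac98(r+3)\log T$, so the first term dominates. This is the last
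case of Theorem \ref{thm:main}(1).

\subsection{Fields with finitely many units}

Let $r=0$, and let $P(X)=|\{\nn:\NN\nn\le X\}|-\zeta_F^*(1)X$ be the error in the
count of nonzero integral ideals.

\begin{prop}\label{prop:circle}
Let $1<\theta<2$. If $P(X)\ll X^{\theta-1}$, then $\Delta(X)\ll X^\theta$.
Conversely, if $F$ is imaginary quadratic and $N(X)=CX^2+O(X^\theta)$ for some
$C$, then $P(X)\ll X^{\theta-1}$.
\end{prop}

\begin{proof}
Here $\omega$ is $h_F/|U|$ times the counting measure on the parameters $m$. By
\eqref{eq:poisson} and M\"obius inversion, $Z(s)=\zeta_F(s-1)B_0(s)+B_1(s)$, where
\[
B_0(s)=\frac{I(s)}{\zeta_F(s)^2},\qquad
B_1(s)=\frac1{\zeta_F(s)}\sum_{u\ne1}g_s(u)
\sum_{\dd\mid u-1}\frac{\varphi(\dd)}{\NN\dd^s}.
\]
The sums over $u$ and $\dd$ are finite, so $B_0$ and $B_1$ are general Dirichlet
series that converge absolutely for $\sigma>1$. By partial summation,
$P(X)\ll X^{\theta-1}$ holds if and only if the summatory function of
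$\zeta_F(s-1)$ is $C'X^2+O(X^\theta)$ for some $C'$, and then
$C'=\zeta_F^*(1)/2$. Lemma \ref{lem:conv} gives the first assertion.

The same lemma, applied to $\zeta_F(s-1)=(Z-B_1)/B_0$, gives the converse,
provided that $1/I(s)$ is also a general Dirichlet series converging absolutely
for $\sigma>1$. To check this, let $\psi=\Gamma'/\Gamma$. The conductor attached
to $m\in\Z$ is $c_m=(2\pi)^{-2}\exp\big(2\psi(\frac{1+|m|}2)\big)$. We have
$\psi(\frac12)<-\log4$, and $\psi(x)>\log(x-\frac12)$ for $x>\frac12$. Hence
$c_m/c_0>4m^2$ for $m\ne0$. Now
\[
I(s)=\frac{h_F}{|U|}\,c_0^{-s}\Big(1+\sum_{m\ne0}(c_m/c_0)^{-s}\Big),
\qquad \sum_{m\ne0}\frac1{4m^2}=\frac{\pi^2}{12}<1,
\]
so the geometric series provides the required inverse.
\end{proof}

For $F=\Q$ we have $P(X)\ll1$. For a quadratic field, Landau \cite{Lan} proved
that $P(X)\ll X^{1/3}$, and that $P(X)\ll X^\gamma$ fails for every
$\gamma<\frac14$. When $F=\Q(i)$ this is the Gauss circle problem, and the lower
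bound is also due to Hardy \cite{Har}. Proposition \ref{prop:circle} therefore
completes the proof of Theorem \ref{thm:main}(1), and proves Theorem
\ref{thm:false}(1). In particular, \eqref{eq:claim} would give an error
$O(X^\eps)$ in the circle problem.

\section{$\GL_2$ preliminaries}\label{sec:prelim}

\subsection{Conductors and the limiting measure}\label{sec:cond}

Let $\Sigma=\R\cup i[-\frac12,\frac12]$. The component $\pi_\infty$ is either a
discrete series of weight $k\ge2$, or a principal series of weight $k\in\{0,1\}$
with Laplace eigenvalue $\frac14+\nu^2$, where $\nu\in\Sigma$. The limit of
discrete series is included as $k=1$, $\nu=0$. As in \cite{BLM}, we put
$c(\pi_\infty)=k^2$ in the first case and $c(\pi_\infty)=c(\nu)$ in the second.

\begin{definition}\label{def:c}
A \emph{continuous conductor} is an even continuous function
$c\colon\Sigma\to(0,\infty)$ with $c(\nu)\asymp(1+|\nu|)^2$. It is
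\emph{admissible} if it extends to a holomorphic function without zeros on a
strip $|\Im\nu|\le\frac12+\delta$, with $0<\delta<\frac12$. It is \emph{regular}
if, in addition, $|c(\nu)|\gg(1+|\nu|)^2$ on such a strip.
\end{definition}

Put $p_0(\nu)=\nu\tanh\pi\nu$ and $p_1(\nu)=\nu\coth\pi\nu$. The measure $\omega$
is $\pi/6$ times the measure in \cite[(3.4), (3.6)]{BLM}, so that
\[
I(s)=\sum_{k\ge2}\frac{k-1}{24}\,k^{-2s}
+\frac1{24}\int_\R c(\nu)^{-s}\big(p_0(\nu)+p_1(\nu)\big)\d\nu\qquad(\sigma>1).
\]
Given $\delta$, a \emph{test function} is an even holomorphic function $h$ on the
strip $|\Im\nu|\le\frac12+\delta$ for which
$\|h\|=\sup(1+|\nu|)^3|h(\nu)|$, taken over the strip, is finite.

\begin{lemma}\label{lem:test}
If $c$ is regular, there are $\delta>0$ and $A\ge1$ such that
$\|c^{-s}\|\ll e^{A|t|}$ for $2\le\sigma\le4$.
\end{lemma}

\begin{proof}
Write $c=(1+\nu^2)e^f$, where $f$ is even, holomorphic on the strip and real on
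$\Sigma$. Then $f$ is bounded on $\R$, and $\Re f$ is bounded below on the strip.
Apply the Borel--Carath\'eodory inequality to $-f$ on discs centred on $\R$. It
shows that $f$ is bounded once $\delta$ is halved. Since $\Re(1+\nu^2)>0$ on the
strip, $\Im\log c$ is bounded as well, and
$|c^{-s}|=|c|^{-\sigma}e^{t\Im\log c}\ll(1+|\nu|)^{-4}e^{A|t|}$.
\end{proof}

\subsection{Sieving spectral multiplicities}

Let $S(d,s)$ be the sum of $c(\pi_\infty)^{-s}$ over eigenbases of the cusp forms
on $\Gamma_1(d)$, both holomorphic of weight $k\ge2$ and Maass of weights $0$ and
$1$. By newform theory \cite{Cas}, a representation of conductor $q$ contributes
$\tau(d/q)$ basis elements if $q\mid d$, and none otherwise. Thus
$S(\cdot,s)=\tau\star Z(\cdot,s)$. Also $\tau\star a=\varphi_2$, where
$\varphi_2(d)=d^2\prod_{p\mid d}(1-p^{-2})$. Convolving with $\mu\star\mu$ gives
\begin{equation}\label{eq:sieve}
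R(s,\alpha)\le\zeta(\alpha)^2\sum_{d\ge1}
\frac{|S(d,s)-\varphi_2(d)I(s)|}{d^\alpha}\qquad(\alpha>1).
\end{equation}

For $d\ge5$ we use the following facts \cite[\S\S3.8--3.9]{DS}. The group
$\Gamma_1(d)$ is torsion-free, its image in $\PSL_2(\Z)$ has index
$\varphi_2(d)/2$, and all its cusps are regular. The number of cusps is
$\kappa=\frac12\sum_{f\mid d}\varphi(f)\varphi(d/f)\le d\tau(d)$.

\section{Holomorphic forms contribution}\label{sec:hol}

For $d\ge5$ and $k\ge2$, the dimension formula \cite[\S3.9]{DS} reads
\[
\dim S_k(\Gamma_1(d))=\frac{k-1}{24}\varphi_2(d)-\frac\kappa2+\mathbf 1_{k=2}.
\]
For $d\le4$ the dimension is $O(k)$. Hence, for $\sigma\ge2$, the holomorphic
part of $S(d,s)-\varphi_2(d)I(s)$ is $O(d\tau(d))$. Its contribution to
\eqref{eq:sieve} at $\alpha=2+\eps$ is $O_\eps(1)$.

\section{Maass forms contribution}\label{sec:maass}

Fix $k\in\{0,1\}$. Let $J_d(h)=\sum_jh(\nu_j)$, summed over an eigenbasis of the
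Maass cusp forms of weight $k$ on $\Gamma_1(d)$.

\begin{prop}\label{prop:maass}
For every test function $h$,
\[
\sum_{d\ge1}\frac1{d^{2+\eps}}\Big|J_d(h)-\frac{\varphi_2(d)}{24}
\int_\R h(\nu)p_k(\nu)\d\nu\Big|\ll_{\eps,\delta}\|h\|.
\]
\end{prop}

Together with \eqref{eq:sieve}, Section \ref{sec:hol} and Lemma \ref{lem:test},
this proves Proposition \ref{prop:key} for $n=2$. Two terms of the trace formula
\eqref{eq:STF} require an argument.

\subsection{Eisenstein contribution}

Let $d\ge5$, and let $\Theta(s)$ be the scattering determinant of $\Gamma_1(d)$
in weight $k$.

\begin{lemma}\label{lem:det}
We have $\Theta(s)=\pm\Lambda(1-s)/\Lambda(s)$, where
\[
\Lambda(s)=Y^s\,\Gamma(s+\tfrac k2)^\kappa\prod_{j=1}^\kappa L(2s,\psi_j).
\]
Here $Y>0$ satisfies $|\log Y|\ll\kappa\log d$, and the $\psi_j$ are Dirichlet
characters whose moduli divide $d$.
\end{lemma}

\begin{proof}
The right $\Gamma_1(d)$-orbits of primitive vectors $v=(v_1,v_2)\in\Z^2$ are
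parametrized by $f=\gcd(v_1,d)$, the unit $v_1/f$ modulo $d/f$, and the unit
$v_2$ modulo $f$. Each pair of opposite orbits is a cusp, of width $d/f$. Let $W$
be the $\kappa$-dimensional space of functions $\phi$ on the orbits with
$\phi(-v)=(-1)^k\phi(v)$, and put
\[
E(\phi,s)=\frac12\sum_{v\text{ primitive}}\phi(v)P_v,\qquad
P_v(z)=\frac{(\Im z)^s}{|v_1z+v_2|^{2s}}\Big(\frac{|v_1z+v_2|}{v_1z+v_2}\Big)^k.
\]
The usual Eisenstein series of a cusp is $(d/f)^{-s}E(\phi,s)$, with $\phi$
supported on that cusp. Hence $E(\phi,s)=E(\widetilde\Phi(s)\phi,1-s)$ for an
endomorphism $\widetilde\Phi(s)$ of $W$, and
$\Theta(s)=\det\widetilde\Phi(s)\prod_{\text{cusps}}(d/f)^{1-2s}$.

Let $\chi_1,\chi_2$ be primitive characters of conductors $q_1,q_2$, with
$q_1q_2\mid d$ and $\chi_1\chi_2(-1)=(-1)^k$. Extend $\chi_1$ by zero off the
integers. For divisors $a,b$ of $D=d/(q_1q_2)$, put
\[
\phi_a(v)=\mathbf 1_{\gcd(v_1,d)=aq_2}\,\chi_1\Big(\frac{v_1}{aq_2}\Big)\chi_2(v_2),
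\qquad
G_b(s)=\frac12\sum_{w\in\Z^2\smallsetminus\{0\}}
\chi_1\Big(\frac{w_1}{bq_2}\Big)\chi_2(w_2)P_w.
\]
As $(\chi_1,\chi_2,a)$ varies, the $\phi_a$ form a basis of $W$. Let
$\mathfrak g(\chi_2)$ be the Gauss sum. By \cite[Proposition 4.2]{You}, applied
at the point $bz$, the function
\[
G_b^*(s)=i^k\,\mathfrak g(\chi_2)^{-1}(bq_2^2/\pi)^s\,\Gamma(s+\tfrac k2)\,G_b(s)
\]
is meromorphic and invariant under
$(\chi_1,\chi_2,s)\mapsto(\overline\chi_2,\overline\chi_1,1-s)$.

We express $G_b$ in the above basis. Write $w=lv$ with $l\ge1$ and $v$ primitive.
A nonzero term has $\gcd(l,q_2)=1$, so $\gcd(v_1,d)=aq_2$ for some $a\mid q_1D$.
Put $e=\gcd(a,b)$. The condition $bq_2\mid lv_1$ says that $b/e$ divides $l$.
Summing over $l$ gives
\[
G_b(s)=L(2s,\chi_1\chi_2)\sum_{a\mid D}M_{ab}E(\phi_a,s),\qquad
M_{ab}=\chi_1(a/e)\chi_2(b/e)(b/e)^{-2s}.
\]
The terms with $a\nmid D$ vanish, since $a/e$ then has a factor in common with
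$q_1$.

The matrix $M$ is a tensor product over the primes $p\mid D$. The factor at $p$
has $(i,j)$ entry $x^{i-j}$ for $i\ge j$ and $y^{j-i}$ for $i\le j$, where
$x=\chi_1(p)$ and $y=\chi_2(p)p^{-2s}$. Subtracting from each row $x$ times the
preceding one makes this factor triangular, with diagonal $1,1-xy,\dots,1-xy$.
Consequently
\[
\det\big(L(2s,\chi_1\chi_2)M\big)
=\prod_{b\mid D}\Big(L(2s,\chi_1\chi_2)\prod_{p\mid b}
\big(1-\chi_1\chi_2(p)p^{-2s}\big)\Big).
\]
The factor indexed by $b$ is $L(2s,\psi)$, where $\psi$ is $\chi_1\chi_2$ viewed
modulo $bq_1q_2$.

Let $M^*(s)$ be the $\kappa\times\kappa$ matrix whose columns express all the
$G_b^*(s)$ in terms of all the $E(\phi_a,s)$. By the functional equation,
$\widetilde\Phi(s)M^*(s)$ equals $M^*(1-s)$ up to a permutation of the columns.
Taking determinants proves the lemma, with
$Y=\prod_{\text{cusps}}(d/f)\prod_{\chi_1,\chi_2,b}(bq_2^2/\pi)$.
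\end{proof}

\begin{lemma}\label{lem:eis}
For $d\ge5$ we have
$\int_\R\big|h(\nu)\frac{\Theta'}{\Theta}(\frac12+i\nu)\big|\d\nu\ll\|h\|\,\kappa\log d$.
\end{lemma}

\begin{proof}
On the critical line $|\Theta|=1$, so $\Theta'/\Theta$ is real. We may therefore
take real parts termwise in the logarithmic derivative of Lemma \ref{lem:det}.
The factor $Y^s$ and the gamma factors are acceptable, by Stirling's formula. For
real $y\ne0$, we have by \cite[Proposition 5.7]{IK}
\[
\Re\frac{L'}{L}(1+iy,\psi_j)=\sum_{|\Im\varrho-y|<1}\Re\frac1{1+iy-\varrho}
+O\big(\log(d(2+|y|))\big),
\]
where $\varrho$ runs over the nontrivial zeros of the associated primitive
$L$-function. (A pole at $1$ adds a purely imaginary term, and the missing Euler
factors add $O(\log d)$.) Each summand is nonnegative and has integral at most
$\pi$ over $y\in\R$. There are $O(\log(d(2+|y|)))$ zeros with
$|\Im\varrho-y|\le2$. So the absolute value of the left side has integral
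$O(\log(d(2+|y|)))$ over $[y,y+1]$. Summing over unit intervals against
$(1+|y|)^{-3}$, and then over $j$, gives the result.
\end{proof}

\subsection{Hyperbolic contribution}

\begin{lemma}\label{lem:hyp}
The hyperbolic term of \eqref{eq:STF} satisfies
$\sum_{d\ge5}d^{-2}|H_d(h)|\ll_\delta\|h\|$.
\end{lemma}

\begin{proof}
View $\Gamma_1(d)$ as a subgroup of $G=\PSL_2(\Z)$. Let $\gamma\in G$ be
hyperbolic, with centralizer $\langle\gamma_0\rangle$, and let $m_d(\gamma)$ be
the number of its fixed points on $\Gamma_1(d)\backslash G$. The
$\Gamma_1(d)$-classes that are $G$-conjugate to $\gamma$ correspond to the orbits
of $\langle\gamma_0\rangle$ on these fixed points. An orbit of length $l$ gives a
class whose primitive element has norm $N_{\gamma_0}^l$. By \eqref{eq:g},
\[
H_d(h)\ll\|h\|\sum_{\{\gamma\}\subset G}m_d(\gamma)\,
N_\gamma^{-1-\delta}\log N_{\gamma_0}.
\]
Now $m_d(\gamma)\le d^2$, and $m_d(\gamma)=0$ unless $d$ divides
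$(\tr\gamma)^2-4$, which is a positive integer less than $N_\gamma$. The divisor
bound gives $\sum_dd^{-2}m_d(\gamma)\ll N_\gamma^{\delta/2}$. To conclude, recall
that $\sum_{\{\gamma\}}N_\gamma^{-\alpha}$ converges for $\alpha>1$; this is the
absolute convergence of the Selberg zeta function of $G$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:maass}}

Each level $d\le4$ contributes $O(\|h\|)$, since
$\sum_j(1+|\nu_j|)^{-3}<\infty$ for a fixed group. For $d\ge5$, apply
\eqref{eq:STF}. We have $h(i/2)\ll\|h\|$, and $\Pi_k(h)\ll\|h\|$ by \eqref{eq:g}.
Also $|\tr\Phi(\frac12)|\le\kappa$, by unitarity. With Lemma \ref{lem:eis} this
gives
\[
J_d(h)-\frac{\varphi_2(d)}{24}\int_\R h(\nu)p_k(\nu)\d\nu
=H_d(h)+O\big(\|h\|\,d\tau(d)\log d\big).
\]
Sum against $d^{-2-\eps}$ and use Lemma \ref{lem:hyp}.\qed

\section{General conductors}\label{sec:general}

The continuous conductors are the functions $(1+\nu^2)e^{f(\nu)}$ with $f$ real,
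even, continuous and bounded on $\Sigma$. Write $N_f$ and $\CC_f$ for the
corresponding count and constant. Both decrease when $f$ increases. By dominated
convergence, $\CC_f$ is continuous under bounded convergence almost everywhere on
$\R$.

\subsection{Proof of Theorem \ref{thm:main}(2)}

The regular case follows from Proposition \ref{prop:key} and Theorem
\ref{thm:taub}. In general, view $f$ as a bounded continuous function of
$w=(1+\nu^2)^{-1}\in(0,\frac43]$. Modify it near $w=0$ and apply the Weierstrass
theorem. This gives polynomials $f_j^-\le f\le f_j^+$ in $w$ that converge
boundedly to $f$ on $(0,\frac43]$. Since $w$ is holomorphic and bounded for
$|\Im\nu|\le\frac34$, they define regular conductors. Hence every limit point of
$N_f(X)/X^3$ lies between $\CC_{f_j^+}$ and $\CC_{f_j^-}$, and both of these tend
to $\CC_f$.\qed

\subsection{Proof of Theorem \ref{thm:false}(2)}

We add narrow peaks to the conductor at the spectral parameters of actual cusp
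forms. These lower the count but hardly change the constant.

Start with $f_0=0$, and suppose that $f_{j-1}$ has been defined. Let
$V_j=\{\nu\in\R:2j<|\nu|<2j+1\}$. Choose an even continuous
$b_j\colon\Sigma\to[0,1]$ that is positive exactly on $V_j$, and put
$\eta_j=\frac14(\CC_{f_{j-1}}-\CC_{f_{j-1}+b_j})>0$. By Theorem
\ref{thm:main}(2), there is $X_j\ge j$ such that
\begin{equation}\label{eq:Xj}
\eta_j\Psi(X_j)\ge j,\qquad
N_{f_{j-1}+b_j}(X_j)\le(\CC_{f_{j-1}}-3\eta_j)X_j^3.
\end{equation}
Let $S_j$ be the finite set of parameters in $(2j,2j+1)$ of the representations
counted by $N_{f_0}(X_j)$. Put
\[
u_j(\nu)=\sum_{a\in S_j}e^{-M(\nu^2-a^2)^2},\qquad f_j=f_{j-1}+u_j.
\]
The function $u_j$ is even and entire, nonnegative on $\Sigma$, and at least $1$
on $\pm S_j$. As $M\to\infty$, it tends to $0$ uniformly on $\Sigma$ outside any
neighbourhood of $\pm S_j$. It also does so on the disc $|\nu|\le j$, where
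$|\nu^2|\le a^2/4$ and hence $\Re\big((\nu^2-a^2)^2\big)\ge\frac7{16}a^4$. Fix
$M$ so large that
\begin{itemize}
\item[--] $u_j\le2$ on $\Sigma$;
\item[--] $|u_j|\le2^{-j}$ on $\Sigma\smallsetminus V_j$ and on the disc
$|\nu|\le j$;
\item[--] $\CC_{f_{j-1}}-\CC_{f_j}\le2^{-j}\min(\eta_1,\dots,\eta_j)$.
\end{itemize}

Then $f=\sum_ju_j$ is even and entire, and $0\le f\le3$ on $\Sigma$. So
$c=(1+\nu^2)e^f$ is admissible: it meets all five conditions of
\cite[Definition 4.1]{BLM}, for every $\delta<\frac12$. Moreover
$\CC_f=\lim_i\CC_{f_i}\ge\CC_{f_{j-1}}-\eta_j$ for each $j$.

A representation counted by $N_f(X_j)$ is also counted by $N_{f_0}(X_j)$. If it
has a parameter $\nu$, then either $\nu\in\pm S_j$ or $b_j(\nu)=0$. In both cases
$f(\nu)\ge f_{j-1}(\nu)+b_j(\nu)$. By \eqref{eq:Xj},
\[
N_f(X_j)\le N_{f_{j-1}+b_j}(X_j)\le(\CC_f-2\eta_j)X_j^3
\le\CC_fX_j^3-\frac{2j\,X_j^3}{\Psi(X_j)}.
\]
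Finally, $N_f(X)\sim\CC_fX^3$ by Theorem \ref{thm:main}(2).\qed

\appendix

\section{Selberg trace formula}\label{app:STF}

Let $d\ge5$ and $k\in\{0,1\}$, and let $h$ be a test function. A contour shift
gives
\begin{equation}\label{eq:g}
g(x):=\frac1{2\pi}\int_\R h(\nu)e^{-i\nu x}\d\nu
\ll\|h\|\,e^{-(\frac12+\delta)|x|}.
\end{equation}
Let $\Phi(s)$ be the $\kappa\times\kappa$ scattering matrix of $\Gamma_1(d)$ in
weight $k$. It is unitary for $\Re s=\frac12$, and $\Theta=\det\Phi$. In weight
zero, the residual spectrum consists of the constants
\cite[Theorem 11.3]{Iwa}. In weight one it is empty, since the whole spectrum
lies in $[\frac14,\infty)$. There are no elliptic terms, and the surface has area
$\pi\varphi_2(d)/6$. The trace formula (\cite[Theorem 10.2]{Iwa} for $k=0$, and
\cite[Chapter 9, Theorem 6.3]{Hej} in general) thus reads
\begin{equation}\label{eq:STF}
\begin{aligned}
J_d(h)+\mathbf 1_{k=0}\,h(\tfrac i2)
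={}&\frac{\varphi_2(d)}{24}\int_\R h(\nu)p_k(\nu)\d\nu+H_d(h)+\kappa\,\Pi_k(h)\\
&+\frac1{4\pi}\int_\R h(\nu)\frac{\Theta'}{\Theta}(\tfrac12+i\nu)\d\nu
-\frac{h(0)}4\tr\Phi(\tfrac12),
\end{aligned}
\end{equation}
where
\begin{align*}
H_d(h)&=\sum_{\{\gamma\}}
\frac{\operatorname{sgn}(\tr\gamma)^k\log N_{\gamma_0}}
{N_\gamma^{1/2}-N_\gamma^{-1/2}}\,g(\log N_\gamma),\\
\Pi_k(h)&=\frac{h(0)}4-g(0)\log2
-\frac1{2\pi}\int_\R h(\nu)\frac{\Gamma'}{\Gamma}(1+i\nu)\d\nu
+\int_0^\infty g(x)\frac{1-\cosh(kx/2)}{2\sinh(x/2)}\d x.
\end{align*}
Here $\{\gamma\}$ runs over the hyperbolic conjugacy classes of $\Gamma_1(d)$,
the element $\gamma_0$ generates the centralizer of $\gamma$, and $N_\gamma>1$ is
the square of an eigenvalue of $\gamma$.

\section{Tauberian theorem}\label{app:taub}

A \emph{general Dirichlet series} is a series $\sum b_j\lambda_j^{-s}$ with
$\inf\lambda_j>0$ that converges absolutely in some half-plane. Its sum
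determines its summatory function $y\mapsto\sum_{\lambda_j\le y}b_j$.

\begin{lemma}\label{lem:conv}
Let $0<\theta<\beta$. Suppose that the series $D(s)$ has summatory function
$S(y)=Cy^\beta+O(y^\theta)$, and that $B(s)=\sum b_j\lambda_j^{-s}$ converges
absolutely at $s=\theta$. Then the summatory functions of $B$ and $BD$ are
$O(y^\theta)$ and $CB(\beta)y^\beta+O(y^\theta)$ respectively.
\end{lemma}

\begin{proof}
The first is bounded by $\sum|b_j|(y/\lambda_j)^\theta$. The second equals
$\sum b_jS(y/\lambda_j)$. Insert the estimate for $S$, which holds for all $y>0$
because $S$ vanishes near $0$.
\end{proof}

Put $\vartheta=1/(3[F:\Q])$. By Weber's estimate (see \cite{Lan}), there are
$\zeta_F^*(1)y+O(y^{1-\vartheta})$ ideals of norm at most $y$. Partial summation
and Lemma \ref{lem:conv} give
\begin{equation}\label{eq:a}
\sum_{q\le y}a(q)=\frac{\rho\,y^{n+1}}{n+1}+O(y^{n+1-\vartheta})\qquad(y>0).
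\end{equation}

\begin{theorem}\label{thm:taub}
Assume the conclusion of Proposition \ref{prop:key}. Then \eqref{eq:average}
holds. Moreover, uniformly for $X,T\ge1$ and $0<\xi\le\frac12$,
\begin{equation}\label{eq:sharp}
\frac{\Delta(X)}{X^{n+1}}\ll\frac1T+\frac{T^2}{X^\vartheta}
+\frac T{X^\xi}\sup_{|t|\le T}R(n+\tfrac12+it,\,n+1-\xi).
\end{equation}
In particular, $\Delta(X)\ll X^{n+1}/\log X$.
\end{theorem}

\begin{proof}
\emph{The averaged count.} We may assume that $\eps\le\frac12$. We have
\[
Z(s)=\frac{\zeta_F(s-n)}{\zeta_F(s)^{n+1}}I(s)
+\sum_{q\ge1}\frac{Z(q,s)-a(q)I(s)}{q^s}.
\]
By hypothesis, the last series converges locally uniformly for $n<\sigma\le n+2$.
So $Z(s)$ converges absolutely on $\sigma=n+2$ and continues to $\sigma>n$. Its
only pole is at $s=n+1$ and is simple, with residue $(n+1)\CC$. Away from this
pole, $Z(s)\ll_\eps e^{A|t|}$ for $n+\eps\le\sigma\le n+2$. Mellin inversion gives
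\[
\int_\R N(Xe^{\eta y})e^{-y^2}\d y
=\frac{\sqrt\pi}{2\pi i}\int_{(n+2)}Z(s)X^se^{\eta^2s^2/4}\,\frac{\mathrm ds}s.
\]
Move the contour to $\sigma=n+\eps$. The residue equals
$\int_\R\CC(Xe^{\eta y})^{n+1}e^{-y^2}\d y$. The remaining integral is
\[
\ll X^{n+\eps}\int_\R e^{A|t|-\eta^2t^2/4}\d t\ll X^{n+\eps}e^{(A+1)^2/\eta^2}.
\]

\emph{Majorants.} From now on $\sigma=n+\frac12$. Let
$E(x)=e^{-\sigma x}\mathbf 1_{x\ge0}$. Fix a Schwartz function $K\ge0$ of
integral $1$ with $\widehat K$ supported in $[-1,1]$. Put $K_T(x)=TK(Tx)$ and
$J=K*(1+x^2)^{-1}$, so that $J(x)\asymp(1+x^2)^{-1}$. Splitting
$\int(E(x)-E(x-y))K_T(y)\d y$ at $|y|=|x|/2$, we get
\[
|E(x)-E*K_T(x)|\le C\big(J(Tx)+J(x)/T\big)
\]
for some constant $C$. Define $E_\pm(x)=E*K_T(x)\pm C(J(Tx)+J(x)/T)$. Then
$E_-\le E\le E_+$ and $\int(E_+-E_-)\ll1/T$. The transforms $\widehat E_\pm$ are
$O(1)$ and are supported in $[-T,T]$.

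\emph{The sharp count.} Let $c_*\in(0,1]$ be a lower bound for the archimedean
conductor, and put $Q=X/c_*$. Consider the finite positive measure and the density
\[
\mathfrak m=\sum_{q(\pi)\le Q}c(\pi)^{-\sigma}\delta_{\log c(\pi)},\qquad
w(x)=\rho\,e^{x/2}\int_{c(\pi_\infty)\ge e^x/Q}c(\pi_\infty)^{-n-1}\d\omega.
\]
We have $0\le w\le\rho Q^{1/2}I(\sigma)\ll X^{1/2}$, and
$w(x)=(n+1)\CC e^{x/2}$ for $x\le\log X$. Every $\pi$ with $c(\pi)\le X$ has
$q(\pi)\le Q$. Hence
\begin{equation}\label{eq:Delta}
X^{-\sigma}\Delta(X)=\int_\R E(\log X-x)\,\big(\mathrm d\mathfrak m(x)-w(x)\d x\big).
\end{equation}
The substitution $e^x=y\,c(\pi_\infty)$ shows that the Fourier transform of
$\mathfrak m-w\d x$ at $t$ is
\[
\mathcal D(t)=\sum_{q\le Q}\frac{Z(q,s)}{q^s}-\rho\,I(s)\int_0^Qy^{n-s}\d y.
\]
By \eqref{eq:a} and partial summation,
\[
\mathcal D(t)\ll|s|\,Q^{\frac12-\vartheta}+Q^{\frac12-\xi}R(s,n+1-\xi).
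\]
Since $\mathfrak m$ is positive, replacing $E$ by $E_+$ or $E_-$ in
\eqref{eq:Delta} gives an upper or a lower bound, up to an error of at most
$\sup w\cdot\int(E_+-E_-)\ll X^{1/2}/T$. By Fourier inversion, the resulting
integral is
\[
\frac1{2\pi}\int_{-T}^T\widehat E_\pm(t)X^{it}\mathcal D(t)\d t
\ll T\sup_{|t|\le T}|\mathcal D(t)|.
\]
This proves \eqref{eq:sharp}. For the last assertion, take $\xi=\frac12$ and
$T=(\log X)/(4A)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boo} {\sc Booker, A.} $L$-functions as distributions.
{\em Math. Ann. 363} (2015), 423--454.

\bibitem{BLM} {\sc Brumley, F., Lesesvre, D., and Mili\'cevi\'c, D.} Conductor
zeta function for the $\GL(2)$ universal family. arXiv:2105.02068 (May 2021).

\bibitem{BM} {\sc Brumley, F., and Mili\'cevi\'c, D.} Counting cusp forms by
analytic conductor. {\em Ann. Sci. \'Ec. Norm. Sup\'er. 57} (2024), 1473--1597.

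\bibitem{Cas} {\sc Casselman, W.} On some results of Atkin and Lehner.
{\em Math. Ann. 201} (1973), 301--314.

\bibitem{DS} {\sc Diamond, F., and Shurman, J.} {\em A First Course in Modular
Forms}. Graduate Texts in Mathematics 228. Springer, 2005.

\bibitem{GV} {\sc Graham, S. W., and Vaaler, J. D.} A class of extremal functions
for the Fourier transform. {\em Trans. Amer. Math. Soc. 265} (1981), 283--302.

\bibitem{Har} {\sc Hardy, G. H.} On the expression of a number as the sum of two
squares. {\em Quart. J. Math. 46} (1915), 263--283.

\bibitem{Hej} {\sc Hejhal, D. A.} {\em The Selberg Trace Formula for
$\PSL(2,\R)$}, vol.~2. Lecture Notes in Mathematics 1001. Springer, 1983.

\bibitem{Hux} {\sc Huxley, M. N.} Scattering matrices for congruence subgroups.
In {\em Modular Forms (Durham, 1983)}. Horwood, 1984, pp.~141--156.

\bibitem{Iwa} {\sc Iwaniec, H.} {\em Spectral Methods of Automorphic Forms},
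2nd ed. AMS, 2002.

\bibitem{IK} {\sc Iwaniec, H., and Kowalski, E.} {\em Analytic Number Theory}.
AMS, 2004.

\bibitem{Lan} {\sc Landau, E.} {\em Einf\"uhrung in die elementare und
analytische Theorie der algebraischen Zahlen und der Ideale}. Teubner, 1918.

\bibitem{Les} {\sc Lesesvre, D.} Counting and equidistribution for quaternion
algebras. {\em Math. Z. 295} (2020), 129--159.

\bibitem{Pet} {\sc Petrow, I.} The Weyl law for algebraic tori. arXiv:1808.09991.

\bibitem{You} {\sc Young, M. P.} Explicit calculations with Eisenstein series.
{\em J. Number Theory 199} (2019), 1--48. Numbering as in arXiv:1710.03624.

\bibitem{Zel} {\sc Zelinsky, J.} Upper bounds for the number of primitive ray
class characters with conductor below a given bound. arXiv:1307.2319.

\end{thebibliography}

\end{document}
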